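\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eone}{\mathbf{e}_1\otimes\mathbf{e}_1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\large\bf Sharp gradient moduli for asymptotically convex fully nonlinear
elliptic equations and the failure of $C^{1,1}$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of a uniformly elliptic equation $F(D^2u)=0$ whose recession operator
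$F^\sharp$ is convex belong to $W^{2,p}_{\rm loc}$ for every finite $p$. We settle the
endpoint $p=\infty$. If $|F(M)-F^\sharp(M)|\le m(|M|)$, then $Du$ has modulus of continuity
$$
C\,r\,T\big(C\log(e/r)\big),\qquad\text{where}\quad T'=m(T),\quad T(0)=0 .
$$
This modulus is attained, with a smooth operator, for every positive rate $m$, every
recession operator and every dimension $n\ge3$. Hence no rate of convergence to the
recession operator, however fast, yields $C^{1,1}$ estimates, even when $F^\sharp$ is the
Laplacian. Hessian estimates in BMO hold exactly when $m$ is bounded. The restriction
$n\ge 3$ is necessary. We also prove $C^{1,1}$ estimates when $F$ is close to convex
operators at all scales around each large matrix.
\end{abstract}

\section{Introduction}

This paper concerns the borderline regularity of viscosity solutions of
\begin{equation}\label{E}
F(D^2u)=f(x)\quad\text{in}\quad B_1\subset\R^n,
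\end{equation}
where the uniformly elliptic operator $F$ is required to be convex only at infinity, in
the following sense.

\begin{definition}[{\bf Recession operator}]
The recession operator of $F:\Sym(n)\to\R$ is
$F^\sharp(M)=\lim_{\tau\to0^+}\tau F(M/\tau)$, provided that the limit exists. We call $F$
\emph{asymptotically convex} if $F^\sharp$ is convex.
\end{definition}

Let $F$ be asymptotically convex and $f=0$. Then solutions are $C^{1,\alpha}_{\rm loc}$ for
every $\alpha<1$, by Silvestre--Teixeira \cite{ST}, and $W^{2,p}_{\rm loc}$ for every
$p<\infty$, by Pimentel--Teixeira \cite{PT}. As noted in \cite{PT}, they need not be
$C^2$: the nonclassical solution of Nadirashvili--Vl\u{a}du\c{t} \cite{NV07} has a bounded
Hessian, so its operator can be changed at large matrices. That example says nothing about
the remaining case:

\begin{quote}
\emph{Are solutions of asymptotically convex equations of class $C^{1,1}$, at least when
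$F$ approaches $F^\sharp$ fast enough? If not, what is the optimal modulus of continuity
of their gradients?}
\end{quote}

There are reasons to expect a $C^{1,1}$ estimate. The variational counterpart, the theorem
of Chipot--Evans \cite{CE}, does reach its endpoint. Moreover, where the Hessian is large
the equation is almost convex, so the Evans--Krylov theorem might stop it from growing
further.

We show that this expectation is false in every dimension $n\ge3$, and we find the optimal
modulus. A Hessian of size $T$ can still grow by about $m(T)$ from one scale to the next,
where $m(T)$ bounds $|F-F^\sharp|$ at matrices of that size. A small $m$ slows this growth
but does not stop it. In the plane, solutions of $F(D^2u)=0$ are $C^{2,\alpha}$ by
Nirenberg's theorem \cite{N}, so the question is answered in all dimensions.

\subsection{Assumptions and main results}

We write $|M|$ for the operator norm of $M\in\Sym(n)$, and $M[\zeta]=M\zeta\cdot\zeta$. We
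use the following assumptions.

\begin{enumerate}
\item[(A1)] ({\bf Ellipticity}) $F$ is $(\lambda,\Lambda)$-elliptic, with
$0<\lambda\le\Lambda$:
$$\lambda\tr N\le F(M+N)-F(M)\le\Lambda\tr N\quad\text{for all $M$ and all $N\ge0$}.$$
\item[(A2)] ({\bf Rates}) $m$ is a \emph{rate}: $m\in C^1([0,\infty))$, $m>0$, and
$m'(t)\to0$ as $t\to\infty$.
\item[(A3)] ({\bf Convergence at infinity}) $F^\sharp$ exists and
$|F(M)-F^\sharp(M)|\le m(|M|)$ for all $M$.
\end{enumerate}

If (A1) holds and $F^\sharp$ exists, then $F-F^\sharp=o(|M|)$, and a smoothed concave
majorant gives (A3) for some rate. At the other extreme, every positive continuous function
on $[0,\infty)$ lies above some rate. To a rate $m$ we associate the solution of
\begin{equation}\label{T}
T'=m(T),\qquad T(0)=0 .
\end{equation}
It is an increasing $C^2$ diffeomorphism of $[0,\infty)$, and $T'/T\to0$ at infinity.

\begin{theorem}[{\bf Modulus of continuity of the gradient}]\label{Tup}
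Assume {\rm (A1)--(A3)}, with $F^\sharp$ convex or concave. Let
$f\in C^{0,\alpha}(\overline{B_1})$ and let $u$ be a bounded viscosity solution of
\eqref{E}. Then
\begin{equation}\label{mod}
|Du(x)-Du(x')|\le C\,|x-x'|\;T\Big(C\log\frac{e}{|x-x'|}\Big)
\qquad\text{for } x\ne x' \text{ in } B_{1/2},
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,\alpha,m$ and on bounds for
$\|u\|_{L^\infty}$ and $\|f\|_{C^{0,\alpha}}$.
\end{theorem}

Our main result is that \eqref{mod} can never be improved. Put $\bar x=(x_1,x_2,x_3)$.

\begin{theorem}[{\bf Sharpness for every rate and every recession operator}]\label{Tsharp}
Let $n\ge3$, let $G:\Sym(n)\to\R$ be uniformly elliptic and positively homogeneous of
degree one, and let $m$ be a rate. There are a uniformly elliptic
$F\in C^\infty(\Sym(n))$ with
$$|F(M)-G(M)|\le m(|M|)\quad\text{for all } M,$$
a number $\gamma>0$, a matrix $Q$ with $|Q|=1$, and a viscosity solution
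$u=u(\bar x)\in C^1(\overline{B_1})$ of $F(D^2u)=0$ in $B_1$, smooth where $\bar x\neq0$,
such that, as $\bar x\to0$,
\begin{equation}\label{asym}
\begin{aligned}
Du(x)&=T\big(\gamma\log(e/|\bar x|)\big)\,\big(Qx+o(|\bar x|)\big),\\
D^2u(x)&=T\big(\gamma\log(e/|\bar x|)\big)\,\big(Q+o(1)\big).
\end{aligned}
\end{equation}
The ellipticity constants of $F$ depend only on $n$ and $G$.
\end{theorem}

A solution whose Hessian blows up like a power is of no use for Theorem \ref{Tsharp},
because of the $W^{2,p}$ estimates. We need a Hessian that goes to infinity along a ray and
stays at bounded distance from it. Recall that a symmetric matrix is \emph{indefinite} if
it has both a positive and a negative eigenvalue.

\begin{definition}[{\bf Hyperbolic functions}]
A smooth function $v$ on an open set $\Omega\subset\R^3$ is \emph{hyperbolic} if
$D^2v(x)-D^2v(x')$ and $\partial_\zeta D^2v(x)$ are indefinite for all $x\ne x'$ in
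$\Omega$ and all $\zeta\in\R^3\setminus\{0\}$.
\end{definition}

\begin{theorem}[{\bf A logarithmic profile in $\R^3$}]\label{Tprofile}
Let $Q\in\Sym(3)$ be diagonal, with $Q_{11},Q_{33}>0>Q_{22}$. There are $\ell\in(0,1)$ and
$w\in C^\infty(\R^3\setminus\{0\})$, with $w(\ell x)=\ell^2w(x)$, such that
$$u_*(x)=w(x)+\tfrac12\,Q[x]\,\log(e/|x|)$$
is hyperbolic in $\R^3\setminus\{0\}$.
\end{theorem}

\subsection{Applications to borderline Hessian estimates}

Theorems \ref{Tup} and \ref{Tsharp} decide which of the usual endpoint estimates follow
from a given rate.

\begin{corollary}[{\bf $C^{1,1}$, BMO and Log-Lipschitz regularity}]\label{Cor}
Let $n$, $G$ and $m$ be as in Theorem \ref{Tsharp}, with $G$ convex or concave. Let
$\mathcal U$ be the set of all viscosity solutions in $B_1$ of all uniformly elliptic
equations $F(D^2u)=0$ such that $|F(M)-G(M)|\le m(|M|)$. Then:
\begin{enumerate}
\item[(a)] $\mathcal U$ is not contained in $C^{1,1}_{\rm loc}$;
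\item[(b)] $D^2u\in{\rm BMO}_{\rm loc}$ for all $u\in\mathcal U$ if and only if $m$ is bounded;
\item[(c)] $\mathcal U\subset C^{1,\text{\rm Log-Lip}}_{\rm loc}$ if and only if
$T(s)=O(s)$ as $s\to\infty$.
\end{enumerate}
\end{corollary}

For example, the optimal modulus of $Du$ is $r\,(\log\frac1r)^{1/(1-\theta)}$ for
$m(t)=(1+t)^\theta$ with any real $\theta<1$. For $m(t)=e^{-t}$ it is
$r\log\log\frac1r$.

\begin{remark}
BMO estimates for the Hessian have been stated without any hypothesis on the rate of
convergence to $F^\sharp$; see \cite[Section 8]{PT} and, for a boundary version,
\cite[Theorem 1.4]{BSFR}. By (b), such statements need a further assumption when $n\ge3$,
for instance that $F-F^\sharp$ is bounded. To see this, take $G=\tr$ and
$m(t)=\sqrt{1+t}$, and move the constant $F(0)$ to the right-hand side. The obstruction is
that the usual iteration recentres $F$ at an unbounded sequence of matrices, near which
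$F-F^\sharp$ need not be small. Our examples do not affect the estimates for finite $p$.
\end{remark}

The $C^{1,1}$ estimate is restored if $F$ is close to convex operators at \emph{all}
scales around each large matrix. We say that $F$ is \emph{$\eps$-convex at $(A,s)$} if
there is a convex or concave $(\lambda,\Lambda)$-elliptic operator $G$ with
$|F-G|\le\eps s$ on $\{|M-A|\le s\}$.

\begin{theorem}[{\bf $C^{1,1}$ estimates}]\label{TC11}
There is $\eps_*=\eps_*(n,\lambda,\Lambda,\alpha)>0$ with the following property. Assume
{\rm (A1)}, let $R>0$, and suppose that $F$ is $\eps_*$-convex at $(A,s)$ whenever
$|A|\ge R$ and $s>0$. Then every bounded viscosity solution of \eqref{E} satisfies
$$\|D^2u\|_{L^\infty(B_{1/2})}\le C(n,\lambda,\Lambda,\alpha)
\big(\|u\|_{L^\infty(B_1)}+\|f-F(0)\|_{C^{0,\alpha}(\overline{B_1})}+R\big).$$
\end{theorem}

The hypothesis holds for large $R$ if $F=G+g$, where $G$ is convex and
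$(\lambda,\Lambda)$-elliptic and $Dg\to0$ at infinity: compare $F$ with $G+g(A)$. It also
holds if $F^\sharp$ is convex and $|D^2F(M)|\le C/|M|$ at infinity: compare $F$ with its
tangent plane at $A$ when $s/|A|$ is small, and with $F^\sharp$ otherwise.

\subsection{Hessian estimates without convexity: state of the art}

For convex operators, the $C^{2,\alpha}$ theory is due to Evans and Krylov and the
$W^{2,p}$ theory to Caffarelli; see \cite{CC}. The BMO estimates are due to
Caffarelli--Huang \cite{CH}. Krylov \cite{K12} obtained solutions with bounded second
derivatives for nonconvex operators that are cut off by a convex one at large matrices.

The results of \cite{ST,PT} recalled above need only information on $F^\sharp$. Under a
uniformity requirement on the limit, \cite{ST} also gives a Log-Lipschitz bound for the
gradient. Huang \cite{H} proved $W^{2,p}$ and $W^{2,\rm BMO}$ estimates under approximate
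convexity at infinity. Goffi \cite{Go} studied higher order estimates for operators that
are convex, concave or close to linear near infinity. Theorem \ref{TC11} overlaps with
this line of work, and we include it because it comes from the same iteration as Theorem
\ref{Tup}. That iteration is Caffarelli's compactness method, with $F$ recentred at the
current Hessian. Such recentred comparisons are used for partial regularity by
Guti\'errez--Huang \cite{GH} and Sobral--Teixeira \cite{SoT}.

On the negative side, Nadirashvili and Vl\u{a}du\c{t} \cite{NV07} introduced the method of
first finding a function whose Hessians have uniformly indefinite differences and then
fitting an operator to it. Nonclassical and singular solutions in dimension five were found
in \cite{NTV,NV13}. The closest work to Theorem \ref{Tprofile} is the recent preprint
\cite{4D}. It constructs a solution of the form $|x|^2h(x/|x|)+aB(x)\log|x|$ to a uniformly
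elliptic equation in $\R^4$. Our profile has the same logarithmic shape, but it lives in
$\R^3$ and is only discretely self-similar. We build it by nesting partial Legendre
transforms of perturbations of $x_1x_2x_3$. Legendre-type transforms of smooth functions
with degenerate Hessians were used to produce singular special Lagrangian graphs in
\cite{NV10,WY}.

Section \ref{S2} collects the auxiliary results. Section \ref{S3} proves the two positive
theorems. Section \ref{S4} constructs the profile, and Section \ref{S5} adapts it to a
given rate. Corollary \ref{Cor} is proved in Section \ref{S6}.

\section{Preliminaries and auxiliary results}\label{S2}

Let $\mu_+(M)$ and $\mu_-(M)$ be the largest and smallest eigenvalues of $M$, and set
$$\iota(M)=\min\{\mu_+(M),-\mu_-(M)\}.$$
The function $\iota$ is $1$-Lipschitz, and $M$ is indefinite exactly when $\iota(M)>0$. We
put $|D^3v|=\sup_{|\zeta|=1}|\partial_\zeta D^2v|$ and
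$$\Pi(x)=x_1x_2x_3 .$$
Hyperbolicity is preserved by invertible linear changes of variables, by multiplication by
nonzero constants and by the addition of quadratic polynomials.

\begin{lemma}[{\bf Perturbations of the cubic}]\label{Lcubic}
If $\Omega\subset\R^3$ is open and convex, $v$ is smooth and $|D^3(v-\Pi)|\le\frac14$ in
$\Omega$, then $v$ is hyperbolic and
$\iota\big(D^2v(x)-D^2v(x')\big)\ge\frac14|x-x'|$ in $\Omega$.
\end{lemma}

\begin{proof}
The matrix $D^2\Pi(\zeta)$ is linear in $\zeta$, and its principal $2\times2$ blocks have
eigenvalues $\pm\zeta_i$. Hence $\iota(D^2\Pi(\zeta))\ge\max_i|\zeta_i|\ge|\zeta|/2$. The
matrices $\partial_\zeta D^2v(x)$ and, for $\zeta=x-x'$, $D^2v(x)-D^2v(x')$ differ from
$D^2\Pi(\zeta)$ by at most $|\zeta|/4$.
\end{proof}

\begin{lemma}[{\bf Partial Legendre transform}]\label{LLeg}
Let $v(\xi,y)$ be hyperbolic in $\R\times\R^2$, with $\sup v_{\xi\xi}<0$. Then
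$V(x_1,y)=\max_\xi\{x_1\xi+v(\xi,y)\}$ is smooth and hyperbolic in $\R^3$. At the point
where $x_1=-v_\xi(\xi,y)$,
\begin{equation}\label{Leg}
D^2V[(s,\zeta)]=D_y^2v[\zeta]+\frac{(s+D_yv_\xi\cdot\zeta)^2}{|v_{\xi\xi}|}
\qquad\text{for } (s,\zeta)\in\R\times\R^2 .
\end{equation}
\end{lemma}

\begin{proof}
The map $(\xi,y)\mapsto(-v_\xi,y)$ is a diffeomorphism of $\R^3$, and differentiating
$DV=(\xi,D_yv)$ gives \eqref{Leg}. Thus $D^2V=\mathcal L(D^2v)$ where, for $N_{11}<0$,
\begin{align*}
\mathcal L(N)[(s,\zeta)]&=\max_\sigma\{2s\sigma+N[(\sigma,\zeta)]\},\\
N[(\sigma,\zeta)]&=\min_s\{\mathcal L(N)[(s,\zeta)]-2s\sigma\}.
\end{align*}
By the second formula, $\mathcal L(N)\le\mathcal L(N')$ implies $N\le N'$. So $\mathcal L$
preserves indefiniteness of differences. The derivative of $\mathcal L$ in the direction
$\dot N$ is the form $\dot N[(\sigma^*,\zeta)]$, where $\sigma^*$ is the maximizer. As
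$(s,\zeta)\mapsto(\sigma^*,\zeta)$ is a linear isomorphism, this form is indefinite
whenever $\dot N$ is.
\end{proof}

The next lemma combines the extension step of \cite{NV07} with a truncation that prescribes
the operator at infinity. One-sided truncations of this kind appear in \cite{K12,PT} and
\cite[Section 6]{BSFR}.

\begin{lemma}[{\bf Fitting an operator}]\label{Lfit}
Let $G$ be $(\lambda,\Lambda)$-elliptic and let $\varrho:\Sym(n)\to(0,\infty)$ be
$\frac\lambda2$-Lipschitz. Let $\Sigma\subset\Sym(n)$ be a smooth embedded submanifold such
that, for some $c\in(0,1]$,
$$|G(A)|\le\varrho(A)\quad\text{and}\quad\iota(A-B)\ge c|A-B|
\qquad\text{for all }A,B\in\Sigma .$$
Let $\Sigma_0\subset\Sigma$ be closed in $\Sym(n)$. Then there is a smooth uniformly
elliptic $F$, with ellipticity constants depending only on $n,\lambda,\Lambda,c$, such that
$F=0$ on $\Sigma_0$ and $|F-G|\le2\varrho$.
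\end{lemma}

\begin{proof}
The Pucci operator $\mathcal P(M)=\frac nc\tr M^+-\tr M^-$ is nonnegative on
$\Sigma-\Sigma$. Therefore $H_0(M)=\inf_{A\in\Sigma}\mathcal P(M-A)$ is finite, is
$(1,n/c)$-elliptic and vanishes on $\Sigma$. The operator
$$H=\max\big\{G-\varrho,\ \min\{H_0,\,G+\varrho\}\big\}$$
vanishes on $\Sigma$ and satisfies $|H-G|\le\varrho$. It is
$(\lambda',\Lambda')$-elliptic with $\lambda'=\min\{1,\lambda/2\}$ and
$\Lambda'=\max\{n/c,2\Lambda\}$. So $DH$ lies a.e.\ in the convex set
$\mathcal A=\{\lambda'I\le a\le\Lambda'I\}$.

It remains to smooth $H$. We claim that near each matrix $M_0$ there are smooth functions
$H_\eps$, vanishing on $\Sigma_0$, with $H_\eps\to H$ and
$\operatorname{dist}(DH_\eps,\mathcal A)\to0$ uniformly. If $M_0\notin\Sigma_0$, mollify.
Otherwise take local coordinates $(z,\nu)$ in which $\Sigma=\{\nu=0\}$. Let $\tilde H_\eps$
be the convolution of $H$, in these coordinates, with a product kernel of width $\eps$ in
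$z$ and $\eps^2$ in $\nu$. In the original variables, $D\tilde H_\eps$ is within $O(\eps)$
of an average of values of $DH$. Since $|H|\le C|\nu|$, the function $\tilde H_\eps(z,0)$
is $O(\eps^2)$ and has gradient $O(\eps)$. So
$H_\eps=\tilde H_\eps(z,\nu)-\tilde H_\eps(z,0)$ proves the claim.

Take a locally finite partition of unity $\{\phi_k\}_{k\ge1}$ with compact supports in
these neighbourhoods. On the support of $\phi_k$ choose an approximation $H^k$ with
$$|H^k-H|\le\varrho,\qquad|H^k-H|\,|D\phi_k|\le2^{-k}\lambda'/4,\qquad
\operatorname{dist}(DH^k,\mathcal A)\le\lambda'/4 .$$
Then $F=\sum\phi_kH^k$ works, because $DF=\sum\phi_kDH^k+\sum(H^k-H)D\phi_k$ is within
$\lambda'/2$ of $\mathcal A$.
\end{proof}

\subsection{Approximation by convex equations}

The positive results rest on a standard compactness lemma.

\begin{lemma}[{\bf Quadratic approximation}]\label{Lapprox}
There are $\eps_0,\theta_0\in(0,\frac12)$ and $C_0\ge1$, depending only on
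$n,\lambda,\Lambda,\alpha$, with $\theta_0^\alpha\le\frac12$ and the following property. Let
$F$ and $G$ be $(\lambda,\Lambda)$-elliptic, with $G$ convex or concave, $F(0)=0$, and
$|F-G|\le\eps_0$ on $\{|M|\le1/\eps_0\}$. Let $F(D^2v)=f$ in $B_1$, where $|v|\le1$, $f$ is
continuous and $|f|\le\eps_0$. Then some quadratic polynomial $P$ satisfies
$$F(D^2P)=0,\qquad|D^2P|\le C_0,\qquad|v-P|\le\theta_0^2/2\quad\text{in }B_{\theta_0}.$$
\end{lemma}

\begin{proof}
By the Evans--Krylov theorem \cite[Theorem 6.6]{CC}, there are $\bar C,\bar\alpha>0$ such
that the following holds. If $G_\infty$ is convex or concave and
$(\lambda,\Lambda)$-elliptic, $G_\infty(0)=0$, and $G_\infty(D^2h)=0$ and $|h|\le1$ in
$B_1$, then the second order Taylor polynomial $\bar P$ of $h$ at $0$ satisfies
$|D^2\bar P|\le\bar C$ and $|h-\bar P|\le\bar C|x|^{2+\bar\alpha}$ in $B_{1/2}$. Put
$C_0=\bar C+1$, and fix $\theta_0$ with $\bar C\theta_0^{\bar\alpha}\le\frac14$ and
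$\theta_0^\alpha\le\frac12$.

Suppose that the lemma fails with $\eps_0=1/j$ for data $F_j,G_j,v_j,f_j$. By the interior
H\"older estimate and stability \cite{CC}, along a subsequence $F_j$ and $G_j$ converge
locally uniformly to an operator $G_\infty$ as above, and $v_j$ converges to a solution
$h$. By ellipticity there are $\tau_j\to0$ with $F_j(D^2\bar P+\tau_jI)=0$. Then
$\bar P+\tau_j|x|^2/2$ satisfies the conclusion for large $j$, a contradiction.
\end{proof}

\section{Gradient estimates: Proof of Theorems \ref{Tup} and \ref{TC11}}\label{S3}

Set $\eps_*=\eps_0^2/2$ and $C'=4C_0/\eps_*$. For Theorem \ref{TC11}, put $\nu\equiv0$. For
Theorem \ref{Tup}, put $\nu=2m/\eps_*$ and use (A2) to choose $R>0$ such that
\begin{equation}\label{R}
C'|m'(\tau)|\le\tfrac12,\qquad m(\tau')\le m(\tau)+\tfrac{\eps_*}2|\tau'-\tau|
\qquad\text{for }\tau\ge R,\ \tau'\ge0 .
\end{equation}
In both cases $F$ is $\eps_*$-convex at $(A,s)$ whenever $|A|\ge R$ and $s>\nu(|A|)$. (For
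Theorem \ref{Tup}, take $G=F^\sharp$.) Define $\bar\nu(A)=\nu(|A|)$ if $|A|\ge R$, and
$\bar\nu(A)=R+\nu(R)$ otherwise. If $|A|<R<s$, the ball of radius $s$ about $A$ lies in a
ball of radius $2s$ about a matrix of norm $R$. Hence
\begin{equation}\label{conv}
F\text{ is $\eps_0^2$-convex at $(A,s)$ for all $A$ and all } s>\bar\nu(A).
\end{equation}

Fix $x_0\in B_{1/2}$ and let $r_k=\theta_0^k/2$. We construct quadratic polynomials $P_k$,
with Hessians $A_k$, and numbers $d_k$ such that
\begin{equation}\label{ind}
\begin{gathered}
F(A_k)=f(x_0),\qquad|u-P_k|\le d_kr_k^2\ \text{ in }B_{r_k}(x_0),\\
d_k\ge\max\{2^{-k}d_0,\bar\nu(A_k)\}.
\end{gathered}
\end{equation}
Let $A_0$ be the multiple of $I$ with $F(A_0)=f(x_0)$, let $P_0=\frac12A_0[x-x_0]$, and let
$$d_0=C\big(\|u\|_{L^\infty}+\|f-F(0)\|_{C^{0,\alpha}}+R\big)+\bar\nu(A_0).$$
For large $C=C(n,\lambda,\Lambda,\alpha)$, \eqref{ind} holds for $k=0$ and
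$[f]_{C^{0,\alpha}}\le\eps_0d_0$.

Given $P_k$, the function $v(z)=(u-P_k)(x_0+r_kz)/(d_kr_k^2)$ solves an equation with
operator $M\mapsto\big(F(A_k+d_kM)-f(x_0)\big)/d_k$. Its right-hand side is bounded by
$[f]_{C^{0,\alpha}}r_k^\alpha/d_k\le\eps_0$. By \eqref{conv} with $s=d_k/\eps_0$, Lemma
\ref{Lapprox} applies. Scaling back, we get \eqref{ind} for $k+1$, with
\begin{equation}\label{rec}
|A_{k+1}-A_k|\le C_0d_k,\qquad d_{k+1}=\max\{d_k/2,\ \bar\nu(A_{k+1})\}.
\end{equation}

Let $Y_k=|A_k|+2C_0d_k$. The interior gradient estimate for $v$ \cite[Chapter 8]{CC} gives
\begin{equation}\label{grad}
|Du(x)-Du(x_0)|\le CY_k|x-x_0|\qquad\text{if }\ r_{k+1}/2\le|x-x_0|<r_k/2 .
\end{equation}
If $d_{k+1}=d_k/2$, then $Y_{k+1}\le Y_k$. Otherwise $d_{k+1}=\bar\nu(A_{k+1})$, and
either
$$Y_{k+1}\le Y^*:=R+2C_0\big(R+\nu(R)\big),$$
or
$$Y_{k+1}=\tau+2C_0\nu(\tau)\quad\text{with}\quad\tau=|A_{k+1}|\in[R,Y_k].$$

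If $\nu\equiv0$, it follows that $Y_k\le\max\{Y_0,Y^*\}$ for all $k$. If $\nu=2m/\eps_*$,
the last alternative reads $Y_{k+1}=\tau+C'm(\tau)$. By \eqref{R}, $m\ge m(\tau)/2$ on
$[\tau,Y_{k+1}]$, so that
$$T^{-1}(Y_{k+1})=T^{-1}(\tau)+\int_\tau^{Y_{k+1}}\frac{ds}{m(s)}\le T^{-1}(Y_k)+2C' .$$
Thus $Y_k\le T(C(k+1))$. Now \eqref{grad} proves both theorems for points at distance less
than $1/4$. The other pairs are handled by subdividing the segment between them. \qed

\section{A logarithmic profile: Proof of Theorem \ref{Tprofile}}\label{S4}

Zooming in on a smooth function shrinks the oscillation of its Hessian. To make up for this
loss, we construct a hyperbolic function that equals $\Pi$ outside $B_1$ and equals
$\delta^{-1}\Pi$, up to a quadratic polynomial, in a small ellipsoid. It raises one diagonal
entry of the Hessian by about $\delta^{-1}$ and keeps the other two bounded. We then nest
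such blocks, changing the axis and the sign at each step.

Write $x=(x_1,y)$ with $y=(x_2,x_3)$, let $M_y$ be the lower right $2\times2$ block of $M$,
and set
$$J_\delta=\diag(\delta,\sqrt\delta,\sqrt\delta),\qquad
S_\delta=\delta^{-1/2}J_\delta=\diag(\sqrt\delta,1,1).$$

\begin{proposition}[{\bf The building block}]\label{Pblock}
There are $\delta_0,\rho\in(0,1)$ and $K\ge1$ such that for each $\delta\in(0,\delta_0]$
there is a hyperbolic $U=U^\delta\in C^\infty(\R^3)$ with the following properties, where
$Z=D^2U(0)$.
\begin{enumerate}
\item[(i)] $U-\Pi\in C_c^\infty(B_1)$, and $U=U(0)+\frac12Z[x]+\delta^{-1}\Pi$ in
$J_\delta B_\rho$.
\item[(ii)] $Z$ is diagonal, $Z_{11}\ge1/(K\delta)$ and $-K\le Z_{22}=Z_{33}\le-1/K$.
\item[(iii)] In $B_1$ we have $U_{11}\le Z_{11}$, $D^2U\ge-KI$ and $|D_y^2U|\le K$.
\item[(iv)] At each point of $B_1$, either $|D^2U|\le K$ or $D_y^2U$ is negative definite.
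\item[(v)] $\iota\big(S_\delta(D^2U(x)-Z)S_\delta\big)\ge1/K$ for $x\notin J_\delta B_\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\delta\le\frac12$, and write $J=J_\delta$, $S=S_\delta$. All the constants below
are fixed in the order in which they appear and do not depend on $\delta$.

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ in $B_{1/2}$. Let $\Theta$ be the radial
function that vanishes outside $B_{1/2}$ and has radial derivative $r\phi(r)$. Here $\phi$
is smooth and nonincreasing, with $\phi=1$ on $[0,\frac14]$ and $\phi=0$ on
$[\frac12,\infty)$. Then $D^2\Theta\le I$, with equality in $B_{1/4}$.

\medskip\noindent{\bf Step 1: The outer function.}
Let $k_1=1+\sup|D^2(\frac12\chi x_2^2x_3^2)|$ and
$$E=\Pi+\eps\big(\tfrac12\chi x_2^2x_3^2-k_1\Theta\big),$$
where $\eps\in(0,1)$ is so small that Lemma \ref{Lcubic} applies to $E$ in $\R^3$. Put
$Z^0=D^2E(0)=-\eps k_1I$ and $N(x)=D^2E(x)-Z^0$. If $|x|\ge\frac12$, then
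$N_{22}\ge\eps$. If $0<|x|\le\frac12$, then
$$N_y\ge\begin{pmatrix}\eps x_3^2&x_1+2\eps x_2x_3\\x_1+2\eps x_2x_3&\eps x_2^2\end{pmatrix},$$
and the right-hand side has a positive eigenvalue. By compactness and Lemma \ref{Lcubic},
there is $c_1\in(0,\eps]$ such that
\begin{equation}\label{out}
\mu_+(N_y(x))\ge c_1\quad\text{and}\quad\mu_-(N(x))\le-c_1\qquad\text{for }|x|\ge\tfrac14 .
\end{equation}

\medskip\noindent{\bf Step 2: Amplification.}
Let $\omega=\eps c_1/8$. Choose $g\in C_c^\infty(\R)$ and $\beta\in C_c^\infty(\R^2)$ with
$$-\omega\le g''\le1,\qquad0\le\beta(y)<1\ \text{ for }y\ne0,$$
and such that $g(\xi)=\xi^2/2$ and $\beta(y)=1-|y|^2$ for $|\xi|,|y|\le\bar r$, for some
$\bar r\in(0,1)$. To obtain $g$, take a smooth function equal to $\xi^2/2$ near $0$ whose
second derivative is compactly supported with values in $[0,1]$, and cut it off at a large
scale. Fix $\eta>0$ with $\eta|D^3(g\beta)|\le\frac14$, and define
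$$v(\xi,y)=\xi x_2x_3-\eta\big(\tfrac12\xi^2-(1-\delta)g(\xi)\beta(y)\big).$$
By Lemma \ref{Lcubic}, $v$ is hyperbolic in $\R^3$. We have $v_{\xi\xi}=-\eta\theta$, where
$\theta=1-(1-\delta)g''\beta$ satisfies
\begin{equation}\label{theta}
\delta+c\min\{|y|^2,1\}\le\theta\le1+\omega,\qquad
\theta\le\delta+C|y|^2\ \text{ if }|\xi|\le\bar r .
\end{equation}
Also $D_y^2(g\beta)$ vanishes at $\xi=0$, and $D_y\partial_\xi(g\beta)$ vanishes at $y=0$.
The bound on third derivatives therefore gives
\begin{equation}\label{vb}
\iota(D_y^2v)\ge\tfrac12|\xi|,\qquad|D_y^2v|\le2|\xi|,\qquad
\tfrac12|y|\le|D_yv_\xi|\le2|y| .
\end{equation}

Let $V$ be the hyperbolic function given by Lemma \ref{LLeg}. Since
$x_1=-x_2x_3+\eta\xi-\eta(1-\delta)g'\beta$, there is a closed ball $\mathcal K$ about $0$,
independent of $\delta$, outside which $V=(x_1+x_2x_3)^2/(2\eta)$. Moreover $|\xi|\le C$ on
$\mathcal K$. We use \eqref{Leg}, \eqref{theta}, \eqref{vb} and the inequality
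$(s+t)^2\ge(1-\omega)s^2-t^2/\omega$ to obtain
\begin{equation}\label{Vb}
|D_y^2V|\le C\quad\text{and}\quad D^2V[(s,\zeta)]\ge\frac{1-2\omega}{\eta}s^2-C|\zeta|^2
\qquad\text{on }\mathcal K .
\end{equation}
Furthermore, $D^2V(0)=(\eta\delta)^{-1}\eone$, and $V_{11}=1/(\eta\theta)\le V_{11}(0)$
everywhere.

For $|\xi|,|y|\le\bar r$ we have
$v=\xi x_2x_3-\frac\eta2\xi^2\big(\delta+(1-\delta)|y|^2\big)$. If $x\in JB_{r_1}$ with
$r_1$ small, then $\xi\mapsto x_1\xi+v$ has a critical point in this range, and it is the
maximizer by concavity. Hence
\begin{equation}\label{Vcore}
V=\frac{(x_1+x_2x_3)^2}{2\eta\big(\delta+(1-\delta)|y|^2\big)}\qquad\text{in }JB_{r_1}.
\end{equation}

We claim that for every $r>0$ there is $c(r)>0$ such that
\begin{equation}\label{Vsep}
\iota(M)\ge c(r)\quad\text{for }x\notin JB_r,\qquad\text{where }
M=S\big(D^2V(x)-D^2V(0)\big)S .
\end{equation}
Put $\tau=|y|/\sqrt\delta$. If $|\xi|,\tau\le\bar r$, then
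$x_1=-x_2x_3+\eta\xi(\delta+(1-\delta)|y|^2)$, and so $|J^{-1}x|\le C(|\xi|+\tau)$. Thus,
for $x\notin JB_r$, the sum $|\xi|+\tau$ is bounded below by a positive constant depending
on $r$. We have $M_{11}=(\delta/\theta-1)/\eta$ and $M_y=D_y^2V$. By \eqref{Leg},
\eqref{theta} and \eqref{vb},
\begin{align*}
M_{11}&\le-c\min\{\tau^2,1\},&\mu_-(M_y)&\le-\tfrac12|\xi|+C\tau^2,\\
\mu_+(M_y)&\ge\tfrac12|\xi|,&\mu_+(M_y)&\ge c\min\{\tau^2,1\}-2|\xi|\quad\text{if }|\xi|\le\bar r .
\end{align*}
The first line bounds $\mu_-(M)$ by a negative constant: use its second inequality when
$\tau$ is small and its first otherwise. The second line bounds $\mu_+(M)$ from below: use
its second inequality when $|\xi|$ is small and its first otherwise. This proves
\eqref{Vsep}.

\medskip\noindent{\bf Step 3: Inserting $V$ into $E$.}
For small $b\in(0,1)$ put
$$V^b(x)=\eps\eta b^4\,V\Big(\frac{x_1}{\eps b^2},\frac yb\Big),\qquad
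\tilde U=E+V^b-\frac{(x_1+\eps x_2x_3)^2}{2\eps},$$
and let $\mathcal K_b=\diag(\eps b^2,b,b)\mathcal K\subset B_{1/4}$. Then $\tilde U=E$
outside $\mathcal K_b$, and
\begin{equation}\label{Ut}
\tilde U=E(0)+\tfrac12Z^0[x]-\frac{x_1^2}{2\eps}+V^b\qquad\text{in }B_{1/4}.
\end{equation}
By \eqref{Vb}, on $\mathcal K_b$ we have $|D_y^2V^b|\le Cb^2$ and
$(D^2\tilde U-Z^0)[(s,\zeta)]\ge-\frac{2\omega}\eps s^2-Cb^2|\zeta|^2$. Since
$2\omega/\eps=c_1/4$, we can fix $b$ so that
\begin{equation}\label{in}
D^2\tilde U-Z^0\ge-\tfrac{c_1}2I\quad\text{and}\quad
|(D^2\tilde U-Z^0)_y|\le\tfrac{c_1}2\qquad\text{on }\mathcal K_b .
\end{equation}
The function $\tilde U$ is hyperbolic in $B_{1/4}$ and in $\R^3\setminus\mathcal K_b$. If
$x\notin B_{1/4}$ and $x'\in\mathcal K_b$, then $D^2\tilde U(x)-D^2\tilde U(x')$ is
indefinite by \eqref{out} and \eqref{in}. So $\tilde U$ is hyperbolic in $\R^3$.

Its Hessian at the origin is $\tilde Z=Z^0+\frac{1-\delta}{\eps\delta}\eone$. Fix $\delta_0$
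so that $\tilde Z_{11}\ge\sup_{\R^3}|E_{11}|+\frac1{2\eps\delta}$ for $\delta\le\delta_0$.
In the variable $X=J^{-1}x$, define
$$W(X)=\delta^{-1}\big(\tilde U(x)-\tilde U(0)-\tfrac12\tilde Z[x]\big),
\qquad\text{so that}\quad D^2W=S(D^2\tilde U-\tilde Z)S .$$
Then $W$ is hyperbolic and, with new constants $c(r)>0$,
\begin{equation}\label{Wsep}
W_{11}\le0\ \text{ in }\R^3,\qquad\iota(D^2W)\ge c(r)\ \text{ outside }B_r .
\end{equation}
Indeed, for $x\in B_{1/4}$ this follows from Step 2 and \eqref{Ut}, since the fixed
diagonal scaling in $V^b$ commutes with $J$ and $S$. For $x\notin B_{1/4}$ we have
$W_{11}\le-1/(2\eps)$ and $\mu_+((D^2W)_y)=\mu_+(N_y)\ge c_1$.

\medskip\noindent{\bf Step 4: Restoring the cubic.}
By \eqref{Vcore}, in a ball $B_{r_2}$ independent of $\delta$,
$$W=\frac{(X_1+\eps X_2X_3)^2}{2\eps\big(1+(1-\delta)b^{-2}(X_2^2+X_3^2)\big)}
-\frac{X_1^2}{2\eps}=\Pi+\mathcal R,$$
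where $|D^k\mathcal R|\le C|X|^{4-k}$ for $k\le3$. Shrink $r_2$ so that
$|D^3\mathcal R|\le\frac18$ in $B_{r_2}$ and $B_{r_2}\subset\mathcal K_b$. For $r<r_2$ put
$\chi_r=\chi(\cdot/r)$. There is $k_2$, independent of $r$, with
$|D^2((1-\chi_r)\mathcal R)|\le k_2r^2$ in $B_r$. Define
$$\hat W=W-\chi_r\mathcal R+k_2r^4\Theta(\cdot/r),\qquad
U(x)=\tilde U(0)+\tfrac12\tilde Z[x]+\delta\,\hat W(J^{-1}x).$$
Then $\hat W-W\in C_c^\infty(B_r)$, and $|D^3(\hat W-W)|+|D^2\hat W|\le Cr$ in $B_r$. Fix
$r$ so that this bound is at most $\min\{\frac18,\frac12c(r_2),\frac14c_1\}$, and put
$\rho=r/4$.

Lemma \ref{Lcubic} applies to $\hat W$ in $B_{r_2}$. If $X\notin B_{r_2}$ and
$X'\in B_r$, then $\iota(D^2\hat W(X)-D^2\hat W(X'))\ge\frac12c(r_2)$ by \eqref{Wsep}. Pairs
outside $B_r$ are unchanged. Hence $\hat W$ and $U$ are hyperbolic. Taking $X'=0$ in the
same estimates gives (v).

In $B_\rho$ we have $\hat W=\hat W(0)+\frac12k_2r^2|X|^2+\Pi$. This gives (i), with
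$Z=\tilde Z+k_2r^2S^{-2}$. It also gives (ii), since $k_2r^2\le c_1/4\le\eps k_1/4$.

Next, $\hat W_{11}\le k_2r^2$ everywhere. In $B_{r/2}$ this holds because $D^2\Theta\le I$,
in $B_r\setminus B_{r/2}$ by the choice of $k_2$, and outside $B_r$ by \eqref{Wsep}. Thus
$U_{11}\le Z_{11}$. In $JB_r\subset\mathcal K_b$ we have
$$D^2U\ge\tilde Z-\tfrac{c_1}4S^{-2}\ge-CI\qquad\text{and}\qquad
|D_y^2U+\eps k_1I|\le\tfrac{c_1}4 .$$
With \eqref{in}, this shows that $D^2U\ge-CI$ and $|D_y^2U+\eps k_1I|\le\eps k_1/2$ on all
of $\mathcal K_b$. Outside $\mathcal K_b$ we have $U=E$. So (iii) and (iv) hold for large
$K$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Tprofile}}]
It suffices to treat one matrix $Q$ with the given signs. Indeed, a diagonal change of
variables $x\mapsto Lx$ produces all the others, since $\log(|Lx|/|x|)$ is homogeneous of
degree zero.

\medskip\noindent{\bf Step 1: Nesting the blocks.}
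Fix $0<\kappa<\min\{\rho,\delta_0,1/(4K^2)\}$. Define $4$-periodic sequences by
$$\begin{array}{c|cccc}
j\bmod4&0&1&2&3\\\hline
i_j&1&2&3&2\\
\sigma_j&+1&-1&+1&-1\\
\delta_j&\kappa^4&\kappa^2&\kappa^4&\kappa^2
\end{array}$$
The axis $i$ always carries the sign $\varsigma_i=(-1)^{i-1}$, and consecutive blocks have
different axes and opposite signs. Let $\pi_j$ exchange the coordinates $1$ and $i_j$. Put
$$U_j(x)=\sigma_jU^{\delta_j}(\sigma_j\pi_jx),\qquad
J_j=\pi_jJ_{\delta_j}\pi_j,\qquad S_j=\pi_jS_{\delta_j}\pi_j .$$
As $\Pi$ is odd and symmetric, $U_j$ satisfies (i) with $J_j$ in place of $J_\delta$.
Starting from $L_0=I$, $h_0=1$ and $A_0=0$, define
\begin{gather*}
L_{j+1}=\kappa L_jJ_j,\qquad h_{j+1}=\kappa^3\delta_jh_j,\qquad\Gamma_j=h_j^{1/2}L_j^{-1},\\
A_{j+1}=A_j+\Gamma_jD^2U_j(0)\Gamma_j .
\end{gather*}
All these matrices are diagonal, and $\Gamma_{j+1}=\sqrt\kappa\,\Gamma_jS_j^{-1}$. With
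$\ell=\kappa^{12}$ we have $L_{j+4}=\ell L_j$ and $h_{j+4}=\ell^2h_j$. Let
$$\bar u(x)=\Pi(x)+\sum_{j\ge0}h_j\,(U_j-\Pi)(L_j^{-1}x).$$
The series converges uniformly and is locally finite away from the origin.

Put $\Omega_j=L_jB_1$ and $\Omega_j^*=L_jB_{\rho/\kappa}$, so that
$\Omega_{j+1}\subset\Omega_{j+1}^*=L_jJ_jB_\rho\subset\Omega_j$. We have
$h_j\delta_j^{-1}\Pi(L_j^{-1}x)=h_{j+1}\Pi(L_{j+1}^{-1}x)$. By (i) and induction, in
$\Omega_j^*$,
\begin{equation}\label{local}
\bar u(x)=\text{const}+\tfrac12A_j[x]+h_jU_j(L_j^{-1}x)
+\sum_{k>j}h_k(U_k-\Pi)(L_k^{-1}x).
\end{equation}
The last sum has compact support in $\Omega_{j+1}$. So $\bar u$ is hyperbolic in a
neighbourhood of $\Omega_j^*\setminus\Omega_{j+1}$, where
\begin{equation}\label{Hj}
D^2\bar u(x)=A_j+\Gamma_jD^2U_j(L_j^{-1}x)\Gamma_j .
\end{equation}

\medskip\noindent{\bf Step 2: The diagonal entries.}
Let $s_j^i=(\Gamma_j)_{ii}^2$ and $a_j^i=\varsigma_i(A_j)_{ii}$. By (ii),
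\begin{equation}\label{drift}
\begin{aligned}
&s_{j+1}^i=\kappa\delta_j^{-1}s_j^i,&&a_{j+1}^i-a_j^i\ge s_{j+1}^i/(K\kappa)&&\text{if }i=i_j,\\
&s_{j+1}^i=\kappa s_j^i,&&|a_{j+1}^i-a_j^i|\le Ks_j^i&&\text{if }i\ne i_j,\\
&&&a_{j+1}^i-a_j^i\ge s_j^i/K&&\text{if }\varsigma_i=-\sigma_j .
\end{aligned}
\end{equation}
Since $\kappa<1/(4K^2)$, the first two lines show that $z_j^i=a_j^i-2Ks_j^i$ is strictly
increasing in $j$. By (iii) and \eqref{Hj},
$\varsigma_i\bar u_{ii}\ge a_k^i-Ks_k^i>z_k^i$ in $\Omega_k\setminus\Omega_{k+1}$.
Therefore
\begin{equation}\label{mono}
\varsigma_i\bar u_{ii}>z_j^i\qquad\text{in }\Omega_j\setminus\{0\},\text{ for all $i$ and $j$}.
\end{equation}
As $s_4^i=s_0^i$, we also get $a_4^i>a_0^i=0$. So the diagonal of $A_4$ has the signs
$(+,-,+)$.

\medskip\noindent{\bf Step 3: Hyperbolicity in $B_1\setminus\{0\}$.}
Take distinct points $x\in\Omega_j\setminus\Omega_{j+1}$ and
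$x'\in\Omega_k\setminus\Omega_{k+1}$ with $j\le k$. We must show that
$D^2\bar u(x)-D^2\bar u(x')$ is indefinite. Step 1 covers the case $k=j$, and the case
$k=j+1$ with $x\in\Omega_{j+1}^*$. For the two remaining cases, put $i=i_j$ and
$l=i_{j+1}$.

\smallskip\emph{Case 1: $k=j+1$ and $x\notin\Omega_{j+1}^*$.} Let $N$ and $N'$ be the values
of
$$\sigma_j\Gamma_{j+1}^{-1}(D^2\bar u-A_{j+1})\Gamma_{j+1}^{-1}$$
at $x$ and $x'$. By \eqref{Hj},
$$N=\kappa^{-1}\sigma_jS_j\big(D^2U_j(L_j^{-1}x)-D^2U_j(0)\big)S_j,\qquad
N'=-\sigma_{j+1}D^2U_{j+1}(L_{j+1}^{-1}x').$$
By (v) and (iii), $\iota(N)\ge1/(K\kappa)>K$, $N_{ii}\le0$ and $N'\le KI$. So $N-N'$ has a
positive eigenvalue. By (iv), and since $i\ne l$, either $|N'|\le K$ or $N'_{ii}>0$. In both
cases $N-N'$ has a negative eigenvalue.

\smallskip\emph{Case 2: $k\ge j+2$.} By (iii), $\varsigma_i\bar u_{ii}(x)\le a_{j+1}^i$.
Since $\varsigma_i=-\sigma_{j+1}$, \eqref{mono} and \eqref{drift} give
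$$\varsigma_i\bar u_{ii}(x')>z_{j+2}^i\ge a_{j+1}^i+(K^{-1}-2K\kappa)s_{j+1}^i>a_{j+1}^i .$$
For the axis $l$, (iii) and \eqref{drift} give
$\varsigma_l\bar u_{ll}(x)\le a_j^l+Ks_j^l\le a_{j+1}^l+2Ks_j^l$. On the other hand,
$s_{j+2}^l=\kappa^2\delta_{j+1}^{-1}s_j^l\ge s_j^l$, so that
$$\varsigma_l\bar u_{ll}(x')>z_{j+2}^l\ge a_{j+1}^l+\big((K\kappa)^{-1}-2K\big)s_{j+2}^l
>a_{j+1}^l+2Ks_j^l .$$
As $\varsigma_l=-\varsigma_i$, the matrix $D^2\bar u(x')-D^2\bar u(x)$ has two diagonal
entries of strictly opposite signs. Hence it is indefinite.

\medskip\noindent{\bf Step 4: Self-similarity.}
Let $u_*=\bar u-\bar u(0)$. Formula \eqref{local} with $j=4$ gives
$$u_*(\ell x)=\ell^2\big(u_*(x)+\tfrac12A_4[x]\big)\qquad\text{for }x\in B_1 .$$
Put $Q=A_4/\log(1/\ell)$. Then $w=u_*-\frac12Q[x]\log(e/|x|)$ satisfies
$w(\ell x)=\ell^2w(x)$ in $B_1\setminus\{0\}$. We extend $w$, and with it $u_*$, from
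$B_1\setminus\{0\}$ to $\R^3\setminus\{0\}$ by this rule. Since
$D^2u_*(\ell x)=D^2u_*(x)+A_4$, the extension is hyperbolic.
\end{proof}

\section{Sharpness: Proof of Theorem \ref{Tsharp}}\label{S5}

We regard $\Sym(3)$ as the upper left block of $\Sym(n)$. By ellipticity,
$G(\diag(1,-s,1))=0$ for some $s>0$. Let $Q$ be the positive multiple of this matrix with
$|Q|=1$. Then $G(\tau Q)=0$ for all $\tau\ge0$.

We work in $\R^3$ until the last step. Put $q=\frac12Q[x]$ and $t=\log(e/|x|)$, and let
$u_*=w+tq$ be given by Theorem \ref{Tprofile}. Identify $\R^3\setminus\{0\}$ with the
cylinder $\R\times\mathbb S^2$ through $(t,x/|x|)$, and let $d$ be the distance on the
cylinder. In this section, constants depend only on $n$ and $G$ unless stated otherwise.

For smooth functions $a(t)$ and $\psi(t)$ we have
\begin{equation}\label{cyl}
D^2(aw+\psi q)=\psi Q+aW_0+a'W_1+a''W_2+\psi'W_3+\psi''W_4,
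\end{equation}
where the $W_k$ are fixed smooth matrix fields on the cylinder, periodic in $t$. In
particular, $D^2u_*-tQ$ is periodic. By hyperbolicity and compactness, for each $L\ge1$
there is $c_L>0$ such that
\begin{equation}\label{star}
\iota\big(D^2u_*(x)-D^2u_*(x')\big)\ge c_L\,d(x,x')\qquad\text{if }|t-t'|\le L .
\end{equation}
Near the diagonal $x=x'$, this uses the indefiniteness of $\partial_\zeta D^2u_*$.

\medskip\noindent{\bf Step 1: Changing the amplitude.}
Let $\gamma=\gamma_0/(1+\sup|m'|)$, where $\gamma_0\in(0,1)$ will be small. Fix
$0\le\phi\in C_c^\infty(0,1)$ with integral one. For $t>0$ define
$$\psi(t)=\int T\big(\gamma(t+\tau)\big)\phi(\tau)\,d\tau,\qquad a=\psi',\qquad
u=a(t)\,w+\psi(t)\,q .$$
Since $(\log T')'=m'(T)$, the function $t\mapsto\log T'(\gamma t)$ is
$\gamma_0$-Lipschitz. Differentiating under the integral, and moving derivatives of order
above two onto $\phi$, we find
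\begin{equation}\label{a}
\begin{gathered}
e^{-1}\gamma\,m(T(\gamma t))\le a(t)\le e\gamma\,m(T(\gamma t)),\\
|a'|+|a''|+|a'''|\le C\gamma_0a,\qquad|\psi(t)-T(\gamma t)|\le Ca(t).
\end{gathered}
\end{equation}
By \eqref{cyl}, it follows that
\begin{equation}\label{tube}
|D^2u-\psi Q|\le C_1a,\qquad|D^2u-T(\gamma t)Q|\le C\gamma\,m(T(\gamma t)).
\end{equation}
Similarly, $|Du-\psi Qx|\le Ca|x|$. As $m(T)=o(T)$, this proves \eqref{asym}.

\medskip\noindent{\bf Step 2: The Hessians have uniformly indefinite differences.}
Fix $L\ge\max\{1,8C_1/\iota(Q)\}$. For small $\gamma_0$, the function $a$ varies by a factor
of at most $2$ on intervals of length $L$. If $t'\ge t+L$, then
$\psi(t')-\psi(t)\ge\frac L2\max\{a(t),a(t')\}$, and \eqref{tube} yields
\begin{equation}\label{far}
D^2u(x')-D^2u(x)=\big(\psi(t')-\psi(t)\big)(Q+\mathcal E),\qquad|\mathcal E|\le\iota(Q)/2 .
\end{equation}

Now let $t,t'\in[t_0,t_0+L]$ with $t_0>0$. Up to a constant multiple of $q$, we have
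$u-a(t_0)u_*=\hat aw+\hat\psi q$, where $\hat a=a-a(t_0)$ and
$\hat\psi(t)=\int_{t_0}^t\hat a$. By \eqref{cyl} and \eqref{a}, the Hessian of this
difference is Lipschitz on the strip, with respect to $d$, with constant
$C\gamma_0a(t_0)$. For small $\gamma_0$, \eqref{star} gives
\begin{equation}\label{near}
\begin{aligned}
\tfrac12c_La(t_0)\,d(x,x')&\le\iota\big(D^2u(x)-D^2u(x')\big)\\
&\le|D^2u(x)-D^2u(x')|\le Ca(t_0)\,d(x,x').
\end{aligned}
\end{equation}

By \eqref{far} and \eqref{near}, $D^2u$ is an injective immersion of $\{t>0\}$ with
continuous inverse. Its image $\Sigma\subset\Sym(n)$ is thus an embedded submanifold, and
$\iota(A-B)\ge c|A-B|$ for $A,B\in\Sigma$. The image $\Sigma_0$ of $\{t\ge1\}$ is closed,
because $|D^2u|\to\infty$ as $t\to\infty$.

\medskip\noindent{\bf Step 3: The operator.}
Let $\lambda$ be the lower ellipticity constant of $G$, and put
$$\varrho(M)=\frac{\min\{1,\lambda\}}{2(1+\sup|m'|)}\;m(|M|).$$
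This function is $\frac\lambda2$-Lipschitz, and $2\varrho(M)\le m(|M|)$. By \eqref{tube} and
$|Q|=1$, we have $m(|D^2u|)\ge(1-C\gamma_0)\,m(T(\gamma t))$. Since $G(T(\gamma t)Q)=0$, for
small $\gamma_0$ we get
$$|G(D^2u)|\le C\gamma\,m(T(\gamma t))\le\varrho(D^2u).$$
Lemma \ref{Lfit} now gives a smooth $F$ with $|F(M)-G(M)|\le m(|M|)$ and $F=0$ on
$\Sigma_0$. Its ellipticity constants depend only on $n$ and $G$.

Finally, regard $u$ as a function of $\bar x$ on $\overline{B_1}\subset\R^n$, and set $u=0$
where $\bar x=0$. Because $T'/T\to0$, for every $\eps>0$ we have
$|D^ku|=O(|\bar x|^{2-k-\eps})$ for $k=0,1,2$. Hence $u\in C^1(\overline{B_1})$ and
$u\in W^{2,p}(B_1)$ for all finite $p$. It solves $F(D^2u)=0$ almost everywhere. By Bony's
maximum principle \cite{L}, a $W^{2,p}$ function with $p>n$ that solves the equation almost
everywhere is a viscosity solution. \qed

\section{Final conclusions: Proof of Corollary \ref{Cor}}\label{S6}

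Every operator in the definition of $\mathcal U$ has recession operator $G$, so it satisfies
(A3). Part (a) follows from \eqref{asym}, since $T(s)\to\infty$. In (c), sufficiency follows
from Theorem \ref{Tup}. Necessity follows from the first line of \eqref{asym}, since that
solution has $Du(0)=0$.

For (b), suppose first that $m$ is unbounded, and let $u$ be the solution of Section
\ref{S5}. Average \eqref{near} over pairs of points in $B_r\cap\{r/4<|\bar x|<r/2\}$, with
$t_0=\log(2e/r)$. By \eqref{a}, the mean oscillation of $D^2u$ over $B_r$ is at least
$$c\,a(t_0)\ge c\,e^{-1}\gamma\,m(T(\gamma t_0)).$$
This is unbounded as $r\to0$, because $T$ takes all large values. So
$D^2u\notin{\rm BMO}_{\rm loc}$.

Suppose now that $m$ is bounded. This direction reduces to the convex theory
(cf.\ \cite{CH}), as follows. We may assume that $m$ is constant and, after restricting to a
smaller ball and rescaling, that $u\in\mathcal U$ is bounded. Fix $p>n$. By
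\cite[Theorem 1.1]{PT}, $u\in W^{2,p}_{\rm loc}$, and so $F(D^2u)=0$ almost everywhere.

Since $m$ is constant, the numbers $d_k$ in \eqref{rec} are bounded, uniformly in $k$ and
$x_0\in B_{1/2}$. Hence the functions $v_k(z)=r_k^{-2}(u-P_k)(x_0+r_kz)$ are uniformly
bounded in $B_1$. They satisfy $|G_k(D^2v_k)|\le2m$ almost everywhere, where
$G_k=G(A_k+\cdot)-G(A_k)$ is convex or concave. Caffarelli's $W^{2,p}$ estimate
\cite[Theorem 7.1]{CC}, applied to mollifications of $v_k$, gives
$\|D^2v_k\|_{L^p(B_{1/2})}\le C$. Equivalently,
$$\frac1{|B_{r_k/2}|}\int_{B_{r_k/2}(x_0)}|D^2u-A_k|^p\,dx\le C
\qquad\text{for all }k\ge0\text{ and }x_0\in B_{1/2}.$$
Therefore $D^2u\in{\rm BMO}_{\rm loc}$. \qed

\end{document}
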